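\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\Kc}{{\mathcal K}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Bt}{\widetilde{\mathcal B}}
\newcommand{\Lt}{\widetilde L}
\newcommand{\alt}{\widetilde\alpha}
\newcommand{\af}{{\mathfrak a}}
\newcommand{\cf}{{\mathfrak c}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\dd}{{\rm d}}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\Gr}{{\rm Gr}}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\dv}{div}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\sect}[1]{\par\bigskip\bigskip\centerline{\bf #1}\nobreak\bigskip\noindent}
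\begin{document}
\title[Bernstein-Sato polynomials and Koszul complexes]{Bernstein-Sato polynomials and Koszul complexes of projective hypersurfaces with isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $f$ define a projective hypersurface $Z\subset\PP^{n-1}$ of degree $d$ which has isolated singularities and is not a cone. If the singularities are weighted homogeneous, we determine the whole Bernstein-Sato polynomial of $f$, multiplicities included, from the Koszul complex of $f$ and the local spectra. This extends a theorem of Dimca and Saito on the roots of absolute value larger than $n-1-n/d$. We prove their conjecture that no such root comes from a singular point of $Z$, and we determine these roots for arbitrary isolated singularities. Finally, assume that the singularities are weighted homogeneous and that no linear vector field annihilates $f$. Using the recently proved Eisenbud-Green-Harris conjecture, we show that the roots are those of $Z$ together with all the multiples of $1/d$ in an explicit interval. The only exceptions are certain cubic threefolds, and these do occur.
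\end{abstract}
\maketitle

\centerline{\bf Introduction}
\bigskip\noindent
Let $f\in R:=\C[x_1,\dots,x_n]$ be homogeneous of degree $d$, where $n,d\ges3$, and let $Z\subset\PP^{n-1}$ be the hypersurface it defines. Our standing hypothesis is
$$\hbox{$\Sigma:={\rm Sing}\,Z$ is finite and nonempty, and $Z$ is not a cone.}\leqno({\rm A})$$
For some of the results we also need
$$\hbox{every singularity of $Z$ is analytically weighted homogeneous.}\leqno({\rm W})$$

We use the notation of Dimca and Saito \cite{DS}. Let $\Om^{\bullet}$ be the polynomial forms on $\C^n$, graded by $\deg x_i=\deg\dd x_i=1$, and let $\mm=(x_1,\dots,x_n)$. Put
$$M_k:=H^n(\Om^{\bullet},\dd f\wedge)_k,\qquad N_{k+d}:=H^{n-1}(\Om^{\bullet},\dd f\wedge)_k,\qquad M':=H^0_{\mm}M.$$
Thus $M_k=(R/J)_{k-n}$ and $M'_k=(I/J)_{k-n}$, where $J$ is the Jacobian ideal and $I$ is its saturation. The exterior derivative induces $\dd^{(1)}:N_{k+d}\to M_k$, with kernel $N^{(2)}_{k+d}$ and cokernel $M^{(2)}_k$. It is the first differential of the pole order spectral sequence, and the quotient of $M$ which survives to $E_\infty$ is written $M^{(\infty)}$. Put
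$$\mu_k:=\dim M_k,\quad\nu_k:=\dim N_k,\quad\nu^{(2)}_k:=\dim N^{(2)}_k,\quad\delta_k:=\mu_k-\nu_{k+d}.$$
The $\delta_k$ depend only on the Hilbert series of $R/J$, see \cite[(3)]{DS}.

Let $b_f(s)$ be the Bernstein-Sato polynomial of $f$, and $b_Z(s)$ the least common multiple of those of the local equations of $Z$. The sets of roots of $b_f(-s)$ and $b_Z(-s)$ are denoted by $\Rc_f$ and $\Rc_Z$. Let $n_{Z,\alpha}$ be the sum over $z\in\Sigma$ of the multiplicities of $\alpha$ as a spectral number of $(Z,z)$, the spectral numbers being taken in $(0,n-1)$. Under (W) one has the classical formula $b_Z(s)=(s+1)\prod_{n_{Z,\alpha}>0}(s+\alpha)$.

In \cite[Theorem 3]{DS} the equivalence
$$\tfrac kd\in\Rc_f\iff M'_k\ne0\leqno(1)$$
is proved under three restrictions: $k>(n-1)d-n$; $\frac kd\notin\Rc_Z$ if $n\ges4$; and (W). We deal with them in this order. Our first result covers every $k$ and gives the multiplicities.

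\hd{Theorem 1.} {\it Assume {\rm(W)}. Then
$$b_f(s)=b_Z(s)\,\prod_{k\in K}\bigl(s+\tfrac kd\bigr),\leqno(2)$$
where $K$ is the set of integers $k$ such that either}
$$n_{Z,k/d}=0\ \ \hbox{\it and}\ \ \delta_k>0,\qquad\hbox{\it or}\qquad\nu^{(2)}_{k+d}<n_{Z,k/d}.$$

\hd{Corollary 1.} {\it Under {\rm(W)} we have} $\Rc_f=\Rc_Z\cup\{\frac kd\mid\delta_k>0\}$.
\medskip

For $\frac kd\notin\Rc_Z$, Saito \cite{wh} showed that $\delta_k>0$ implies $\frac kd\in\Rc_f$, and obtained the converse when $\frac kd\notin\Rc_Z+\Z_{<0}$; see \cite[Theorem 3.2]{JS}. The case $k=n$ is due to Bath and Veys \cite[Theorem C]{BV}, and the roots for $n=3$ are studied in \cite{Ba}, \cite{wh}. Multiple roots are detected in some cases in \cite{smc}. Like \cite{Wa}, \cite{Ba}, \cite{BV}, we start from the fact that the annihilator of $f^s$ is generated by vector fields. We then pass to a $D$-module in one variable, and use mixed Hodge modules for the multiplicities.

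The second restriction is superfluous, as conjectured in \cite{DS}. Let $\alt_Z:=\min\{\alpha\mid n_{Z,\alpha}>0\}$ be the minimal exponent. The next theorem does not assume (W).

\hd{Theorem 2.} {\it We have $\alt_Z>\frac{n-1}d$. Consequently $\frac kd>\max\Rc_Z$ for every integer $k>(n-1)d-n$.}

\hd{Corollary 2.} {\it Under {\rm(W)}, the equivalence $(1)$ holds for all $k>(n-1)d-n$.}
\medskip

The weak inequality follows from semicontinuity, so the content of Theorem 2 is its strictness. For $d\ges n$ it is a statement about the log canonical threshold, proved in \cite{EM}, \cite{dFEM}. See \cite{Pa} for related bounds on minimal exponents.

The third restriction cannot simply be dropped, as Saito points out in \cite{wh}. One has to replace the Tjurina algebras of the singular points by other quotients of the Brieskorn lattices. Choose coordinates such that $x_n$ vanishes at no point of $\Sigma$, and put $h:=f|_{x_n=1}$. For $z\in\Sigma$ let $H''_z:=\widehat\Om^{n-1}_z/\dd h\wedge\dd\widehat\Om^{n-3}_z$ be the formal Brieskorn lattice of $h$ at $z$, with its operators $t$ and $\pa_t^{-1}$.

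\hd{Theorem 3.} {\it Let the isolated singularities of $Z$ be arbitrary. For $k>(n-1)d-n$ put $j:=nd-k$ and $\beta:=\frac jd-1$. Sending $g\in R_{j-n}$ to $g|_{x_n=1}\,\dd x_1\wedge\dots\wedge\dd x_{n-1}$ defines a map
$$M_j\longrightarrow\bigoplus_{z\in\Sigma}H''_z\big/(t-\beta\pa_t^{-1})H''_z,\leqno(3)$$
whose kernel is dual to $M^{(\infty)}_k$. We have $\frac kd\in\Rc_f$ if and only if $(3)$ is not injective, and the root is then simple.}
\medskip

Under (W) the kernel of (3) is $M'_j$, which is dual to $M'_k$ by \cite[Theorem 1]{DS}, and we recover (1). Example 4.3 gives a family of quintics with constant $\dim M'_8=1$ in which $\frac85\in\Rc_f$ for exactly one value of the parameter.

Finally we decide when $\delta_k>0$. Let $p_f$ be the least $i\les d-1$ such that $I_i\ne J_i$, and put $p_f:=d$ if there is none.

\hd{Theorem 4.} {\it Assume {\rm(W)} and $n\ges4$. Assume also that $f$ is not annihilated by a nonzero vector field whose coefficients are linear forms. Then
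$$\Rc_f=\Rc_Z\cup\bigl\{\tfrac kd\ \big|\ k\in\Z,\ n\les k\les nd-n-p_f\bigr\},\leqno(4)$$
except when $Z$ is a cubic threefold of total Milnor number $10$ with $2\notin\Rc_Z$. In that case $2$ must be removed from the right-hand side.}
\medskip

Formula (4) was known for $n=3$ \cite[Corollary 4]{wh}, for nodal hypersurfaces, and under upper bounds on the total Tjurina number; see \cite[Theorem 1 and Remark 3.5]{JS}. The exception occurs for a cubic threefold with five cusps (Example 5.5). This cubic violates the discrete connectedness condition \cite[(18)]{nwh}, for which no counterexample was known there. The proof of Theorem 4 uses the Eisenbud-Green-Harris conjecture, proved in characteristic zero in the recent preprint \cite{EGH}. Theorems 1--3 and the examples do not depend on it.

We do not obtain an exact criterion when (W) fails and $k\les(n-1)d-n$. What is missing is an answer to the following.

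\hd{Question.} Without (W), does $\frac kd\in\Rc_f\setminus\Rc_Z$ always imply $M^{(\infty)}_k\ne0$?
\medskip

Section 1 contains the proof of Theorem 2. Section 2 reduces the computation of $b_f(s)$ to one variable, and Section 3 completes the proof of Theorem 1. Theorems 3 and 4 are proved in Sections 4 and 5.

\sect{1. The minimal exponent}
Here we prove Theorem 2 by turning a small spectral number into a constant vector field annihilating $f$.

\hd{1.1. Facts from Hodge theory.} Let $Z'\subset\PP^m$, $m\ges3$, be a hypersurface of degree $d$ with isolated singularities. Let $U$ be its complement and $F_z$ the Milnor fiber at a singular point $z$.

(a) A spectral number $\alpha$ of $(Z',z)$ contributes to $\Gr_F^pH^{m-1}(F_z)$ with $p=\lfloor m-\alpha\rfloor$. Adding the $d$-th power of a new variable to the local equation raises the smallest spectral number by $\frac1d$, see \cite{SS}.

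(b) For a general pencil through $Z'$ there is an exact sequence of mixed Hodge structures \cite{St}
$$H^{m-1}_{\lim}\to\textstyle\bigoplus_zH^{m-1}(F_z)\to H^m(Z').$$
The dimensions of the $F^pH^{m-1}_{\lim}$ are those for a smooth hypersurface. For the latter, the primitive part of $\Gr_F^pH^{m-1}$ is the part of degree $(m-p)d-m-1$ of the Jacobian ring \cite{Gr}.

(c) Every class in $F^pH^i(U)$ is represented by a closed rational $i$-form with a pole of order at most $i-p+1$ along $Z'$; see \cite{DD} and \cite[3.1]{DS}.

\hd{1.2. Proof of Theorem 2.} Suppose $\alt_Z\les\frac{n-1}d$. Choose $a\ges0$ such that $m:=n-1+a$ equals $qd$ for an integer $q$. Let $Z'\subset\PP^m$ be defined by
$$f':=f+w_1^d+\dots+w_a^d.$$
The partial derivatives of $f'$ are linearly independent, and $Z'$ has isolated singularities. By (a), one of them has a spectral number at most $q$. Hence $F^{m-q}H^{m-1}(F_z)\ne0$ for some $z$.

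Since $d\ges3$, we have $m-q>m/2$. So $F^{m-q}$ vanishes on $H^{m-1}(\PP^m)$ and on $H^m(\PP^m)$. Moreover $(m-p)d-m-1<0$ for $p\ges m-q$. By (b) we get $F^{m-q}H^{m-1}_{\lim}=0$, and therefore $F^{m-q}H^m(Z')\ne0$. This subspace injects into $H^{m+1}_c(U)$.

The weights of $H^m(Z')$ are at most $m$. Thus $H_c^{m+1}(U)$ has a nonzero Hodge number $h^{p,p'}$ with $p\ges m-q$ and $p'\les q$. By Hodge symmetry and Poincar\'e duality, the type $(m-p',m-p)$ occurs in $H^{m-1}(U)$. Hence $F^{m-q}H^{m-1}(U)\ne0$.

By (c) there is a nonzero closed form $\omega$ in
$$H^0\bigl(\PP^m,\Om^{m-1}(qd)\bigr)=H^0\bigl(\PP^m,T_{\PP^m}(-1)\bigr)=\C^{m+1}.$$
Explicitly, $\omega=i_Ei_\xi({\rm vol})/f'^{\,q}$, where vol is the standard volume form of $\C^{m+1}$, $E$ is the Euler field, and $\xi\ne0$ is a constant vector field. The form $i_\xi({\rm vol})/f'^{\,q}$ has degree $0$, so Cartan's formula gives
$$0=\dd\omega=q\,\xi(f')\,i_E({\rm vol})/f'^{\,q+1}.$$
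Thus $\xi(f')=0$, a contradiction.

Every element of $\Rc_Z$ other than $1$ is at most $n-1-\alt_Z$ by \cite[Theorem 0.4]{mic}. If $k>(n-1)d-n$, then $\frac kd\ges n-1-\frac{n-1}d$, and this number exceeds both $1$ and $n-1-\alt_Z$. This proves Theorem 2. Corollary 2 now follows from \cite[Theorem 3]{DS}.\qed

\sect{2. Reduction to one variable}
We express the multiplicities of the roots of $b_f(s)$ in terms of two linear maps constructed from $\dd^{(1)}$.

\hd{2.1. Syzygies.} Put $c:=n-1$ and $f_i:=\pa_if$. Choose the coordinates so that, with $y:=x_n$, the hyperplane $y=0$ avoids $\Sigma$ and is transversal to $Z$. Then $f_1,\dots,f_c,y$ is a regular sequence. Set
$$\cf:=(f_1,\dots,f_c),\qquad\af:=\cf:f_n,\qquad h:=f|_{y=1}.$$
Let $\Theta$ be the module of polynomial vector fields annihilating $f$. Contraction with the volume form identifies $N$ with the quotient of $\Theta$ by the Koszul relations, and $\dd^{(1)}$ with the divergence. Since $f_1,\dots,f_c$ is a regular sequence, $\xi\mapsto\xi(y)$ induces isomorphisms
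$$N_{k+d}\cong(\af/\cf)_{k-c}.\leqno(2.1.1)$$
Composing with the map to $R/J$, we get $\iota:N_{k+d}\to M_{k+1}$. On forms, $\iota$ is $\dd y\wedge$.

Assume (W) from now until the end of Section 3. Let
$$\Xi:=\textstyle\bigoplus_{z\in\Sigma}\widehat\Om^c_z/\dd h\wedge\widehat\Om^{c-1}_z.$$
In suitable coordinates at each $z$, the function $h$ is weighted homogeneous of weight $1$. Let $A$ act on $\Xi$ by multiplying a form of weight $\alpha$ by $\alpha$. It is semisimple, and $\dim\Ker(A-\alpha)=n_{Z,\alpha}$. Let $D$ be the Weyl algebra of $\C^n$.

\hd{Lemma 2.2.} {\it {\rm(i)} The map $\iota$ is injective, and becomes bijective after inverting $y$.

{\rm(ii)} Identify $M[y^{-1}]_l=y^{l-1}\dd y\wedge\Xi$ with $\Xi$. Then $\dd^{(1)}\iota^{-1}:M[y^{-1}]_{l+1}\to M[y^{-1}]_l$ is $l-dA$.

{\rm(iii)} The annihilator of $f^s$ in $D$ is $D\Theta$.}
\medskip

Part (ii) is the calculation of \cite[5.1 and 5.3]{DS}. In (iii), the fact that $J$ is of linear type is in \cite{Na}, and the passage to the annihilator is as in \cite{CN}.

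\medskip\noindent{\it Proof.} The ring $(R/\cf)[y^{-1}]$ is a product indexed by the critical points of $h$. By Euler's formula, $f_n$ is a unit times $h$ in this ring. So $f_n$ is invertible in the factors outside $\Sigma$, and by (W) it is zero in the factors belonging to $\Sigma$. Hence $(R/\cf)[y^{-1}]$ is the direct sum of the localizations of $\af/\cf$ and $J/\cf$. As $R/\cf$ has no $y$-torsion, we get $\af\cap J=\cf$, and (i) follows.

Let $\omega$ be a local $c$-form of weight $\alpha$, and $\eta$ its contraction with the weighted Euler field. Then $\dd h\wedge\eta=h\omega$ and $\dd\eta=\alpha\omega$. Since $f=y^dh$, the form $\zeta:=y^l\omega+d\cdot y^{l-1}\dd y\wedge\eta$ satisfies
$$\dd f\wedge\zeta=0,\qquad\dd y\wedge\zeta=y^l\dd y\wedge\omega,\qquad\dd\zeta=(l-d\alpha)\,y^{l-1}\dd y\wedge\omega.$$
This gives (ii).

The equality $\af\cap J=\cf$ implies $\cf:f_n^2=\cf:f_n$. So $f_1,\dots,f_n$ is a $d$-sequence in the sense of Huneke, and the symmetric and Rees algebras of $J$ coincide \cite{Hu}. If $Pf^s=0$, the principal symbol of $P$ vanishes at $(f_1,\dots,f_n)$. It therefore lies in the ideal generated by the symbols of $\Theta$, and (iii) follows by induction on the order of $P$.\qed

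\hd{2.3. The module $\Nc$.} Put $\widetilde b_f(s):=b_f(s)/(s+1)$. Setting $s=-1$ in an equation $b_f(s)f^s=P(s)f^{s+1}$ shows that $P(s)\in(s+1)D[s]+\sum_iD\pa_i$. We have $f\in J$ and $\pa_if^{s+1}=(s+1)f_if^s$, and the Euler field multiplies $f^s$ by $ds$. It follows that $\widetilde b_f(s)$ is the minimal polynomial of $s$ on
$$\Nc:=Df^s/DJf^s=D/(DJ+D\Theta),\leqno(2.3.1)$$
where only the last equality uses (W). This is a holonomic module supported on the cone $C\subset\C^n$ over $\Sigma$. Grade it by $\deg f^s=n$. Then
$$\textstyle\sum_i\pa_ix_i=l+ds\quad\hbox{on the part of degree $l$.}\leqno(2.3.2)$$

We say that a graded holonomic $D$-module $\Kc$ supported on $C$ {\it has exponent} $\alpha$ if it carries a graded endomorphism $s$ satisfying (2.3.2), with $\theta:=s+\alpha$ nilpotent. Thus $\Nc=\bigoplus_\alpha\Nc^\alpha$, where $\Nc^\alpha$ has exponent $\alpha$. The multiplicity $m_\alpha$ of $-\alpha$ as a root of $\widetilde b_f(s)$ is the order of nilpotence of $\theta$ on $\Nc^\alpha$.

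\hd{2.4. Direct image by $y$.} Put $\pi\Kc:=\Kc/\sum_{i\les c}\pa_i\Kc$. This is the direct image by $y:\C^n\to\C$. Since $y$ is finite on $C$, the functor $\pi$ is exact and faithful on holonomic modules supported on $C$.

Let $\Kc$ have exponent $\alpha$. By (2.3.2), both compositions of
$$y:(\pi\Kc)_l\to(\pi\Kc)_{l+1},\qquad\pa_y:(\pi\Kc)_{l+1}\to(\pi\Kc)_l\leqno(2.4.1)$$
equal $l-d\alpha+d\theta$. These maps are therefore bijective if $l\ne d\alpha$. If $k:=d\alpha$ is an integer, set
$$\psi\Kc:=(\pi\Kc)_{k+1},\qquad\varphi\Kc:=(\pi\Kc)_k,$$
$$\can:=\pa_y:\psi\Kc\to\varphi\Kc,\qquad\var:=y:\varphi\Kc\to\psi\Kc.$$
These spaces are the unipotent nearby and vanishing cycles of $\pi\Kc$ at $y=0$. The functors $\psi,\varphi$ are exact, and both compositions of can and var equal $d\theta$. Every graded piece of $\pi\Kc$ is isomorphic to $\psi\Kc$ or $\varphi\Kc$, compatibly with $\theta$.

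\hd{Proposition 2.5.} {\it If $d\alpha\notin\Z$, then $m_\alpha=\min(1,n_{Z,\alpha})$. If $\alpha=\frac kd$ with $k\in\Z$, then for $\Nc^\alpha$ we have
$$\dim\psi\Nc^\alpha=n_{Z,\alpha},\qquad\Ker\can=N^{(2)}_{k+d},\qquad\Coker\can=M^{(2)}_k.$$
In this case $m_\alpha=0$ if $\psi\Nc^\alpha=\varphi\Nc^\alpha=0$, $\,m_\alpha=2$ if $\can\circ\var\ne0$, and $m_\alpha=1$ otherwise.}

\medskip\noindent{\it Proof.} Write $D=\C[\pa_1,\dots,\pa_n]\otimes R$. A vector field $\xi=\sum a_i\pa_i$ equals $\sum\pa_ia_i-\dv\xi$. So (2.3.1) gives an exact sequence of $\C[y]\langle\pa_y\rangle$-modules
$$0\to\C[\pa_y]\otimes N\to\C[\pa_y]\otimes M\to\pi\Nc\to0,\leqno(2.5.1)$$
whose first map is $\pa_y\otimes\iota-1\otimes\dd^{(1)}$. This map is injective because $\iota$ is.

By the snake lemma, $\pa_y:(\pi\Nc)_{k+1}\to(\pi\Nc)_k$ has kernel $N^{(2)}_{k+d}$ and cokernel $M^{(2)}_k$. By 2.4, only the summand of exponent $\frac kd$ contributes to them.

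Now invert $y$ in (2.5.1). By Lemma 2.2 we get $(\pi\Nc)[y^{-1}]=M[y^{-1}]$, with $\pa_y$ acting as $\dd^{(1)}\iota^{-1}$. In degree $l+1$ we then have $l+ds=y\pa_y=l-dA$, that is, $s=-A$. So each graded piece of $(\pi\Nc^\alpha)[y^{-1}]$ has dimension $n_{Z,\alpha}$ and is annihilated by $\theta$.

If $d\alpha\notin\Z$, then $y$ is already bijective on $\pi\Nc^\alpha$, which gives the first assertion. If $\alpha=\frac kd$, then $\psi\Nc^\alpha$ maps isomorphically onto a graded piece of the localization. It thus has dimension $n_{Z,\alpha}$, and $\var\circ\can=0$. On $\varphi\Nc^\alpha$ we have $d\theta=\can\circ\var$, whose square is zero. The values of $m_\alpha$ follow, since $\pi$ is faithful.\qed

\sect{3. Multiplicities}
It remains to decide when $\can\circ\var$ vanishes, and for this we use the Hodge filtration on the vanishing cycles of $f$. Their weight filtration is exploited in a similar way in \cite{DS2} and \cite{wh}.

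\hd{3.1. Vanishing cycles.} Let $\Bt:=R[\pa_t,\pa_t^{-1}]$ be the algebraic microlocalization of the direct image of $R$ by the graph embedding of $f$. Here
$$\pa_i(g\pa_t^p)=(\pa_ig)\pa_t^p-gf_i\pa_t^{p+1},\qquad s=-\pa_tt,$$
and $f^s$ is identified with $1$. Set $F_p\Bt:=\bigoplus_{i\les p}R\pa_t^i$ and $G_p\Bt:=D\cdot F_p\Bt$. The formula for $\pa_i$ shows that
$$G_0\Bt=Df^s\oplus F_{-1}\Bt,\qquad G_{-1}\Bt=DJf^s\oplus F_{-1}\Bt.$$
Hence $\Gr^G_0\Bt=\Nc$.

Let $V$ be the microlocal $V$-filtration \cite{mic}, indexed so that $s+\alpha$ is nilpotent on $\Gr_V^\alpha$. Fix $\alpha=\frac kd$ and put $\Phi:=\Gr_V^\alpha\Bt$. With $\deg1=n$ and $\deg\pa_t=-d$, the identity (2.3.2) holds on $\Bt$. So $V$ is a filtration by graded submodules, and $\Phi$ has exponent $\alpha$. The filtration induced by $G$ on $\Phi$ is finite, and $\pa_t^{-p}$ gives isomorphisms
$$\Gr^G_p\Phi\cong\Nc^{\alpha+p},\leqno(3.1.1)$$
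which raise degrees by $pd$ and are thus compatible with $\psi$ and $\varphi$.

We need the following facts from \cite{mhp}, \cite{mhm}, \cite{mic}; see also \cite[4.11]{DS}. Up to a shift of $F$, the pair $(\Phi,F)$ underlies the $e^{-2\pi i\alpha}$-part of the mixed Hodge module of vanishing cycles of $f$. Its weight filtration is the shifted monodromy filtration of $\theta$, and the graded quotients are semisimple $D$-modules. Since $y$ is finite on $C$, the module $\pi\Phi$ with the quotient filtration $F$ underlies the direct image. Therefore $\psi\Phi$ and $\varphi\Phi$ are eigenspaces in mixed Hodge structures, and can, var are morphisms up to Tate twists. In particular, for the induced filtrations,
$$\var(F_0\varphi\Phi)=F_0\psi\Phi\cap\Img\var.\leqno(3.1.2)$$

The filtered space $\psi\Phi$ is isomorphic to the fiber of $\pi\Phi$ at $y=1$. This fiber is the sum over $z\in\Sigma$ of the $\Gr_V^\alpha$ of the Gauss-Manin systems of $h$ at $z$, with $F_0$ induced by the Brieskorn lattices. By the description of the spectrum in \cite{SS}, and because the local monodromies are semisimple under (W), we have
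$$\dim F_0\psi\Phi=\textstyle\sum_{i\ges0}n_{Z,\alpha-i},\qquad\theta=0\ \hbox{ on }\ \psi\Phi.\leqno(3.1.3)$$

\hd{Proposition 3.2.} {\it For $\alpha=\frac kd$ we have $\psi\Nc^\alpha=\Ker\can+\Img\var$.}

\medskip\noindent{\it Proof.} We first prove the same equality for $\Phi$. By (3.1.3) and 2.4, we have $\theta^2=0$ on $\Phi$. Hence $\Phi_0:=\Ker\theta/\Img\theta$ is a graded quotient of the weight filtration, and is semisimple. Its submodules are graded by (2.3.2), since $\theta$ vanishes on it.

Let $\Kc$ be a simple summand of $\Phi_0$. If $\Kc$ is supported at $0$, then $\psi\Kc=0$. Otherwise its support is a line, which $y$ maps isomorphically onto $\C$. Then $\pi\Kc$ is simple with full support, so it has no $y$-torsion and var is injective. Since $\var\circ\can=0$, we get $\can=0$ in both cases. Thus can vanishes on $\psi\Phi_0$. As $\psi(\Ker\theta)=\psi\Phi$, exactness gives
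$$\can(\psi\Phi)\subset\varphi(\Img\theta)=\can\bigl(\var(\varphi\Phi)\bigr).$$
This means that $\psi\Phi=\Ker\can+\Img\var$.

Both summands come from mixed Hodge substructures. By strictness and (3.1.2),
$$F_0\psi\Phi=(F_0\psi\Phi\cap\Ker\can)+\var(F_0\varphi\Phi).$$
We have $F_0\subset G_0$ on $\psi\Phi$ and on $\varphi\Phi$. On $\psi\Phi$ this inclusion is an equality, because both sides have dimension $\sum_{i\ges0}n_{Z,\alpha-i}$ by (3.1.1), Proposition 2.5 and (3.1.3). Hence
$$G_0\psi\Phi=(G_0\psi\Phi\cap\Ker\can)+\var(G_0\varphi\Phi).$$
Taking images in $\Gr_0^G\psi\Phi=\psi\Nc^\alpha$ proves the proposition.\qed

\hd{3.3. Proof of Theorem 1.} The case $d\alpha\notin\Z$ is in Proposition 2.5. Let $\alpha=\frac kd$.

If $n_{Z,\alpha}=0$, then $\psi\Nc^\alpha=0$. So $N^{(2)}_{k+d}=0$, and $\varphi\Nc^\alpha=M^{(2)}_k$ has dimension $\delta_k$. Thus $m_\alpha=1$ if $\delta_k>0$, and $m_\alpha=0$ otherwise.

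If $n_{Z,\alpha}>0$, then $m_\alpha$ is $1$ or $2$. By Proposition 3.2, the maps $\can\circ\var$ and can have the same image, which has dimension $n_{Z,\alpha}-\nu^{(2)}_{k+d}$. So $m_\alpha=2$ exactly when this number is positive. This proves (2), and Corollary 1 follows.\qed

\sect{4. Arbitrary isolated singularities}
We now drop (W), and obtain Theorem 3 by applying graded local duality to the microlocal Gauss-Manin complex.

\hd{4.1. The complex $L$.} Put $u:=\pa_t^{-1}$, with $\deg u=d$. Let $L$ be the complex $(\Om^{\bullet}[u],\,u\dd-\dd f\wedge)$, graded by $L^i_k:=(\Om^i[u])_{k-(n-i)d}$. Then $L/uL$ is the Koszul complex. The complex $\Lt:=L[u^{-1}]$ is the microlocal Gauss-Manin complex, and the $u^pL$ form its pole order filtration \cite[4.5]{DS}. So $M^{(\infty)}$ is the quotient of the image of $H^nL$ in $H^n\Lt$ by the image of $H^n(uL)$. Put $Q_k:=H^n(\Lt/uL)_k$. Since $L^i=0$ for $i>n$, we get an exact sequence
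$$0\to M^{(\infty)}_k\to Q_k\xrightarrow{\,u\,}Q_{k+d}\to0.\leqno(4.1.1)$$
We shall use \cite[Theorem 2]{bcm}, in the form recalled in \cite{nwh}: if $\frac kd\notin\Rc_Z+\Z_{\les0}$, then
$$\tfrac kd\in\Rc_f\iff M^{(\infty)}_k\ne0.\leqno(4.1.2)$$

\hd{4.2. Proof of Theorem 3.} Write $L_{(r)}:=L/u^rL$ and $y:=x_n$. Here we assume only that $y$ does not vanish on $\Sigma$.

The residue pairing identifies the dual of $\Om^n_l$ with $H^n_\mm(R)_{-l}$. A linear form on $Q_k$ is thus a sequence $a_i\in H^n_\mm(R)_{-k-id}$ $(i\ges0)$ such that ${\rm Res}(a_{i-1}\dd\eta)={\rm Res}(a_i\,\dd f\wedge\eta)$ for all $(n-1)$-forms $\eta$, where $a_{-1}=0$. Integrating by parts, this becomes $\dd a_{i-1}+a_i\,\dd f=0$. Equivalently, $\sum_i(-u)^ia_i$ is annihilated by $u\dd-\dd f\wedge$. Since $H^i_\mm(R)=0$ for $i\ne n$, we obtain
$$Q_k^*=\varprojlim_rH^n_\mm(L_{(r)})_j,\leqno(4.2.1)$$
where the right-hand side involves hypercohomology with support at the origin.

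The support of the Koszul cohomology meets $y=0$ only at the origin. Filtering by the powers of $u$, we see that $L_{(r)}$ has the same hypercohomology with support at $0$ as with support in $y=0$. This gives an exact sequence
$$H^{n-1}(L_{(r)}[y^{-1}])\to H^n_\mm(L_{(r)})\to H^n(L_{(r)})\to H^n(L_{(r)}[y^{-1}]).\leqno(4.2.2)$$

We compute its outer terms in degree $j$. Use the coordinates $x_i/y$ $(i<n)$ and $y$, so that $f=y^dh$, and put $v:=u/y^d$. The complex $L_{(r)}[y^{-1}]_j$ has a subcomplex consisting of the multiples of $\dd y/y$. Both this subcomplex and the quotient are, up to shift and sign,
$$\bigl(\Om^{\bullet}_{\C^{n-1}}[v]/(v^r),\ v\dd-\dd h\wedge\bigr).$$
Modulo $v$, the whole complex is the Koszul complex of $h$ and its partial derivatives, whose cohomology is supported on $\Sigma$. We may therefore replace it by the sum of its completions at the points $z\in\Sigma$. At such a point the displayed complex has cohomology only in degree $n-1$, equal to $H''_z/v^rH''_z$ with $v=\pa_t^{-1}$.

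For a local $(n-1)$-form $\omega$, the differential of $y^{j-d}v^i\omega=y^{j-d-id}u^i\omega$ is
$$-d\cdot y^j\,\tfrac{\dd y}y\wedge v^i(h+iv-\beta v)\,\omega.$$
Since $tv^i=v^i(t+iv)$, the connecting map is $-d\,(t-\beta\pa_t^{-1})$. Thus the outer terms of (4.2.2) in degree $j$ are the kernel and the cokernel of $t-\beta\pa_t^{-1}$ on $\bigoplus_zH''_z/\pa_t^{-r}H''_z$.

Now $j\les d+n-1$. This has two consequences. First, $\Om^n_{j-d}=0$, so $H^n(L_{(r)})_j=M_j$. Secondly, $\beta\les\frac{n-1}d<\alt_Z$ by Theorem 2. The lattice $H''_z$ lies in $V^{\alt_Z}$, where $V$ is the usual filtration of the local Gauss-Manin system. Hence $t-\beta\pa_t^{-1}=\pa_t^{-1}(\pa_tt-\beta)$ raises the $V$-order of every nonzero element of $H''_z$ by exactly $1$, and in particular it is injective.

All the terms of (4.2.2) are finite dimensional in degree $j$, so the sequence stays exact in the limit over $r$. The first term tends to $0$, and the last map becomes (3) up to sign. By (4.2.1), the kernel of (3) is $Q_k^*$. Applying this to $k+d$ gives $Q_{k+d}=0$, because $M_{j-d}=0$. So $Q_k=M^{(\infty)}_k$ by (4.1.1).

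By Theorem 2 we may apply (4.1.2), which gives the criterion. Finally, the summand of $Df^s/DJf^s$ of exponent $\frac kd$ is supported at the origin, since $\frac kd\notin\Rc_Z$. The Euler field acts semisimply on it, hence so does $s$ by (2.3.2). As $\frac kd\ne1$, the root is simple.\qed

\hd{Example 4.3.} Let
$$f=x_1^4x_3+x_2^5+x_1^2x_2^3+b\,x_1^3x_2^2\qquad(b\in\C);$$
compare the machine computations in \cite{nwh}. The only singular point is $(0:0:1)$. It is semi-weighted-homogeneous with weights $\frac14,\frac15$, and its spectral numbers are $\frac9{20}<\frac{13}{20}<\dots<\frac{31}{20}$. The Tjurina algebra has the basis $x_1^px_2^q$ with $p\les2$, $q\les3$, $(p,q)\ne(2,3)$. So $\dim I_4=15-11=4$, and $M'_7=I_4/J_4$ is spanned by $x_1^3x_2$. Hence $\dim M'_8=1$ for every $b$.

Take $k=8$, so that $j=7$ and $\beta=\frac25$. The kernel of (3) lies in $M'_7$. Write functions for their products with $\dd x_1\wedge\dd x_2$. The form $\dd h\wedge(x_2\dd x_2+\frac25x_1\dd x_1)$ vanishes in $H''$, which gives
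$$4x_1^3x_2\equiv-3b\,x_1^2x_2^3\mod V^{>31/20}.$$
Since $V^{>11/20}\subset H''$, the image of $t-\beta\pa_t^{-1}$ contains $V^{>31/20}$. It does not contain $x_1^2x_2^3$, because this element has order $\frac{31}{20}$ and $H''$ has no element of order $\frac{11}{20}$. Therefore $\frac85\in\Rc_f$ if and only if $b=0$. Since $\delta_8=\dim M'_8$ by \cite[(5.10.3)]{DS}, neither (1) nor Corollary 1 holds without (W).

\sect{5. Positivity of the $\delta_k$}
We write the $\delta_k$ in terms of the Hilbert function of a quotient of an Artinian complete intersection, and deduce Theorem 4 from a lower bound for that function.

\hd{5.1. Hilbert functions.} We use the notation of 2.1, and assume that no nonzero linear vector field annihilates $f$. Put
$$e:=d-1,\qquad T:=c(e-1),\qquad a:=T-e,\qquad[p]:=1+t+\dots+t^{p-1}.$$
Let $\gamma'_j$ and $\rho_j$ be the Hilbert functions of $R/(\cf,y)$ and $R/(\af,y)$. Then $\sum_j\gamma'_jt^j=[e]^c$ and $\gamma'_j=\gamma'_{T-j}$. Multiplication by $f_n$ embeds $R/\af$ in $R/\cf$ with cokernel $R/J$, so $y$ is a nonzerodivisor on $R/\af$. Together with (2.1.1), this gives for $m:=k-c$
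$$\nu_{k+d}=\sum_{j\les m}(\gamma'_j-\rho_j),\qquad\mu_k=\sum_{j<m}\gamma'_j-\sum_{j\les m-d}\rho_j.\leqno(5.1.1)$$
In particular the total Tjurina number is $\tau=e^c-\sum_j\rho_j$, and
$$\Delta(t):=\textstyle\sum_m\delta_{m+c}\,t^m=[d]\sum_j\rho_jt^j-[e]^c.\leqno(5.1.2)$$

By \cite[Corollary 2]{DS} we have $\dim M'_l=\mu_l+\nu_{nd-l}-\tau$. For $l=n+e+i$, formula (5.1.1) and the symmetry of the $\gamma'_j$ turn this into
$$\textstyle\dim M'_l=\sum_{j\ges a-i}\rho_j-\sum_{j\les i}\rho_j.$$
Our hypotheses and (2.1.1) give $\af_0=\af_1=0$. Taking $i=0,1$, we conclude that
$$\rho_0=1,\qquad\rho_1=c,\qquad\textstyle\sum_{j\ges a}\rho_j\ges1,\qquad\sum_{j\ges a-1}\rho_j\ges c+1.\leqno(5.1.3)$$

\hd{5.2. The Eisenbud-Green-Harris theorem.} By \cite{EGH}, a homogeneous ideal of $\C[x_1,\dots,x_c]$ containing a regular sequence of $c$ forms of degree $e\ges2$ has the same Hilbert function as a monomial ideal containing $x_1^e,\dots,x_c^e$. By Clements and Lindstr\"om \cite{CL}, the latter can be taken to be generated by these powers and a lexicographic ideal.

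We apply this to $R/(\af,y)$. Let $B:=\{0,\dots,e-1\}^c$, where the degree of a vector is the sum of its entries. We get a subset $O\subset B$ which is stable under lowering entries, and whose part of degree $j$ consists of the $\rho_j$ lexicographically smallest vectors of $B$ of that degree.

\hd{Proposition 5.3.} {\it Assume that $n\ges4$ and that no nonzero linear vector field annihilates $f$. Then $\delta_k>0$ for $n\les k\les(n-1)d-n$, except that $\delta_6=0$ if $(n,d,\tau)=(5,3,10)$.}

\medskip\noindent{\it Proof.} We have to examine the coefficients of $\Delta$ in the degrees $1,\dots,T-1$. Inequalities between polynomials are meant coefficientwise. Set
$$O^0:=\{v\in B\mid v_1=0,\ v_2\les e-2\}.$$
In each degree, the vectors of $O^0$ precede all the others. The top element $(0,e-2,e-1,\dots,e-1)$ of $O^0$ is the smallest vector of degree $a$. By (5.1.3) the set $O$ has an element of degree $a$, so $O^0\subset O$. Let $P(t)$ be the generating function of $O^1:=O\setminus O^0$. That of $O^0$ is $[e-1][e]^{c-2}$, and $[e+1][e-1]=[e]^2-t^{e-1}$. So (5.1.2) becomes
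$$\Delta=[d]\,P-t^{e-1}[e]^{c-2}.\leqno(5.3.1)$$
Note that $(1,0,\dots,0)\in O^1$, since $\rho_1=c$.

Assume $e\ges3$. Then $O^0$ has $c$ elements of degree at least $a-1$. By (5.1.3), $O^1$ has at least one. Since $a-1\ges e-1$, we can lower it to degree $a-1$ without entering $O^0$. Hence $O^1$ contains the smallest vector of degree $a-1$ outside $O^0$, namely
$$(0,e-1,e-3,e-1,\dots,e-1).$$
Lowering its last $c-2$ entries, we get $P\ges t+t^{e-1}[e-2][e]^{c-3}$. Thus
$$\Delta\ges t[d]+t^{e-1}[e]^{c-3}\bigl(t^e+t[d][e-3]\bigr).$$
The first summand has positive coefficients in the degrees $1,\dots,d$. The second has positive coefficients in the degrees $5,\dots,T-1$ if $e=3$, and in the degrees $e,\dots,T-1$ if $e\ges4$. This settles the case $e\ges3$.

Assume $e=2$ and $c\ges5$, so that $T=c$ and $a=c-2$. Now $O^0$ has $c-1$ elements of degree at least $c-3$, so $O^1$ has at least two. An element of $O^1$ of degree greater than $c-3$ can be lowered to two different elements of $O^1$ of degree $c-3$. Hence $O^1$ contains the two smallest vectors of degree $c-3$ outside $O^0$, namely
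$$(0,1,0,0,1,1,\dots,1),\qquad(0,1,0,1,0,1,\dots,1).$$
It follows that $P\ges t+t(1+2t)(1+t)^{c-5}$. By (5.3.1),
$$\Delta\ges t+t^2+t^3+t^4(1+t)^{c-5},$$
which suffices.

Finally let $e=2$ and $c\les4$. Then $P\ges2t$, since $\rho_1=c$. This gives $\Delta\ges t+t^2+2t^3$ for $c=3$, and $\Delta\ges t+t^3$ for $c=4$. In the latter case the remaining coefficient is $\delta_6=\rho_2-1$, by (5.1.2). If $\rho_2=1$, then $O$ has no element of degree $3$, and $\tau=16-6=10$. Conversely $\tau=10$ forces $(\rho_j)=(1,4,1)$, so that $\delta_6=0$.\qed

\hd{5.4. Proof of Theorem 4.} We have $\delta_k\les0$ for $k<n$. So Corollary 1 and Proposition 5.3 give the assertion for $k\les(n-1)d-n$.

Let $k>(n-1)d-n$ and put $i:=nd-n-k\les d-1$. By Corollary 2 and the symmetry $\dim M'_k=\dim M'_{nd-k}$ of \cite[Corollary 1]{DS}, we have $\frac kd\in\Rc_f$ if and only if $I_i\ne J_i$. It remains to see that this holds for all $i\in[p_f,d-1]$, and we argue as in \cite[Lemma 3.4]{JS}. We may assume $p_f\les d-2$. For $i\les d-2$ the claim is clear, as $J_i=0$. Take $0\ne g\in I_{d-2}$. If $I_{d-1}=J_{d-1}$, then $J_{d-1}=gR_1$ by comparing dimensions. This contradicts the finiteness of $\Sigma$.\qed

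\hd{Example 5.5.} Let $\varepsilon$ be a primitive cube root of unity, and
$$f=\textstyle\sum_{i\in\Z/5}x_ix_{i+1}(x_{i+2}+\varepsilon x_{i+3}).$$
Write $f=x_0q+g$ with $q,g\in\C[x_1,\dots,x_4]$. The quadratic form
$$q=x_1x_2+x_1x_4+x_3x_4+\varepsilon(x_1x_3+x_2x_3+x_2x_4)$$
has rank $3$. Its kernel is spanned by $(\varepsilon^2,1,1,\varepsilon^2)$, where $g$ takes the value $4\varepsilon^2\ne0$. By cyclic symmetry, all five coordinate points are $A_2$-singularities of $Z$.

There are no other singular points. Indeed, projection from $(1:0:\dots:0)$ identifies the remaining singularities, up to suspension, with those of the curve $q=g=0$ in $\PP^3$. This curve has arithmetic genus $4$ and at least four cusps. It avoids the vertex of the quadric cone, so its components are complete intersections. If it were not integral, they would be conics and at most one curve of arithmetic genus $1$, which cannot carry four cusps. So it is integral, and the cusps are its only singularities. Thus $\tau=10$.

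A linear vector field annihilating $f$ preserves the five singular lines, so it is diagonal. It then annihilates all ten monomials of $f$, so it is zero. By 5.1 we get $(\rho_j)=(1,4,1)$ and $\Delta=t+t^3$. Theorem 1 gives
$$b_f(s)=(s+1)\bigl(s+\tfrac53\bigr)\bigl(s+\tfrac{11}6\bigr)\bigl(s+\tfrac{13}6\bigr)\bigl(s+\tfrac73\bigr).$$
So $\frac53$ and $\frac73$ belong to $\Rc_f\setminus\Rc_Z$, whereas $\frac63\notin\Rc_f$.

\hd{Example 5.6.} The Segre cubic has ten nodes and a finite automorphism group, so it has the same $\rho_j$ and $\delta_k$ as Example 5.5. Here $n_{Z,2}=10$, while $\nu_9^{(2)}\les\nu_9=5$ by (5.1.1). Hence
$$b_f(s)=(s+1)\bigl(s+\tfrac53\bigr)(s+2)^2\bigl(s+\tfrac73\bigr).$$

\end{document}
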